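\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PT}{\mathcal{PT}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Real spectra for non-polynomial potentials]
{Real spectra of $\PT$-symmetric oscillators with logarithmic and other non-polynomial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Hamiltonians $p^2+\kappa x^4\log(ix)$ and $p^2-\kappa(ix)^N\log(ix)$, with $N\geq2$, which Bender, Hook, Mavromatos and Sarkar introduced as models of one-loop effective potentials. We prove their prediction that all eigenvalues are real and positive, for every $\kappa>0$.

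We then give a general criterion for potentials holomorphic in a horizontal strip. Under a mild condition at infinity, the spectrum is real whenever $\Im V$ has opposite signs on the right halves of the two edges. A variant shows that the potential $-(i\sinh x)^\nu$ has real spectrum for all $\nu\geq2$, as suggested by computations of Fern\'andez, Guardiola, Ros and Znojil.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The main results}
Let $\kappa>0$, and take principal branches of logarithms and powers. Our first eigenvalue problem is
\begin{equation}\label{one}
-u''(x)-\kappa(ix)^N\log(ix)\,u(x)=\lambda u(x),
\end{equation}
where $N\geq2$ is real and $u$ must tend to zero along the two rays $\arg x=-\frac\pi2\pm\frac{2\pi}{N+2}$. The second is posed on the real line:
\begin{equation}\label{two}
-u''(x)+\kappa x^4\log(ix)\,u(x)=\lambda u(x),\qquad u(\pm\infty)=0.
\end{equation}
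Both potentials are $\PT$-symmetric, meaning that $\overline{V(-\bar x)}=V(x)$. The eigenvalues are the zeros of the Wronskian of the solutions that decay at the two ends. We call an eigenvalue \emph{simple} if it is a simple zero of this Wronskian.

\begin{theorem}\label{main}
For every $\kappa>0$, all eigenvalues of \eqref{one} and of \eqref{two} are real and positive. For \eqref{one} with $N>2$, and for \eqref{two}, there are infinitely many eigenvalues and each is simple.
\end{theorem}

\begin{remark}
Replacing $\log(ix)$ by $\log(ix/\mu)$ with $\mu>0$ amounts to a dilation and a change of $\kappa$. So the theorem holds at every renormalization scale $\mu$.
\end{remark}

Our second result assumes no particular form of the potential.

\begin{theorem}\label{strip}
Let $V$ be $\PT$-symmetric and continuous in a strip $h_1\leq\Im x\leq h_2$, where $h_1<h_2$, and holomorphic in its interior. Assume that for some $\delta>0$,
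\begin{equation}\label{growth}
|V|\to\infty,\qquad|\arg V|\leq\pi-\delta,\qquad V'=o(|V|^{3/2})
\end{equation}
as $\Re x\to+\infty$, uniformly in the strip. If
\begin{equation}\label{edges}
\Im V(s+ih_1)\leq0\leq\Im V(s+ih_2)\qquad\text{for all }s>0,
\end{equation}
then the eigenvalues of $-u''+Vu=\lambda u$, with decay at both ends of any horizontal line in the strip, are real and simple.
\end{theorem}

In the proof one edge may be replaced by a suitable convex curve. This gives the following result, in which the case $\nu=2$ would be self-adjoint.

\begin{theorem}\label{sinh}
Let $\nu>2$. The eigenvalues of
\[
-u''(x)-(i\sinh x)^\nu u(x)=\lambda u(x),
\]
with decay at both ends of the line $\Im x=\frac\pi\nu-\frac\pi2$, are real and simple.
\end{theorem}

After a discussion of earlier work, we construct the decaying solutions in Section \ref{properties}. Section \ref{mainproof} contains the proof of Theorem \ref{main}, and Section \ref{extensions} the proofs of Theorems \ref{strip} and \ref{sinh}. Some remaining questions are collected in Section \ref{conclusions}.

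\subsection{Motivation and earlier work}
Bender and Boettcher \cite{BB} found numerically that the potential $-(ix)^N$ has real spectrum for $N\geq2$. Soon afterwards Fern\'andez, Guardiola, Ros and Znojil \cite{FGRZ} made the same observation for the problem in Theorem \ref{sinh}. Problems \eqref{one} and \eqref{two}, with $\kappa=1$, come from Bender, Hook, Mavromatos and Sarkar \cite{BHMS}, who were motivated by the apparent instability of effective potentials of the form $-\varphi^4\log\varphi$ in field theory. From computed eigenvalues and closed classical orbits they concluded that the spectra are real and positive. As far as we know, none of these predictions has been proved.

Dorey, Dunning and Tateo \cite{DDT} proved the Bender--Boettcher conjecture by comparing the moduli of two Hadamard products. Shin \cite{Shin1} extended this to a class of polynomial potentials, locating the zeros of the products by integration along rays. Trinh \cite{Trinh} deduced simplicity from the monotonicity of the phase. We use all three ideas, and for \eqref{one} little else is needed.

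Problem \eqref{two} is harder, because two Stokes sectors, rather than one, separate the sectors of decay. For pure powers such problems were solved by Shin \cite{Shin2} (integer exponents, any number of sectors) and by Eremenko \cite{Er} (real exponents at least $4$, two sectors). Ramond \cite{Ramond} recently added simplicity for odd integer exponents. These proofs need the location of the zeros of an auxiliary Wronskian, which belongs to a non-symmetric pair of sectors. For a pure power, a rotation turns that pair into a symmetric one. We use the same Wronskian, but a rotation adds an imaginary constant to the logarithm, so this step is not available. We locate the zeros instead by means of a flux that increases along a specially constructed curve.

The earlier criteria for general potentials that we know of are perturbative. Caliceti, Graffi and Sj\"ostrand \cite{CGS} treat bounded perturbations smaller than half the least spectral gap. Caliceti, Cannata and Graffi \cite{CCG} follow individual eigenvalues under more general perturbations, and point out that reality of the whole spectrum is left open. Boussekkine and Mecherout \cite{BM} treat small analytic perturbations of a simple well, locally in the energy and for small $\hbar$. The hypotheses of Theorem \ref{strip} are unchanged when $V$ is multiplied by a positive constant, so it applies to the whole spectrum and to every $\hbar$. Its proof compares the decaying solution at two finite points and uses no Stokes multipliers.

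\section{Properties of the solutions}\label{properties}
Put $v(z)=u(-iz)$ and $F(z)=-V(-iz)$. The equation $-u''+Vu=\lambda u$ becomes
\begin{equation}\label{ode}
v''=(F(z)+\lambda)v,\qquad F(\bar z)=\overline{F(z)}.
\end{equation}
We write $W[v,w]=vw'-v'w$ and $v^*(z,\lambda)=\overline{v(\bar z,\bar\lambda)}$, and likewise $B^*(\lambda)=\overline{B(\bar\lambda)}$. If $v$ solves \eqref{ode}, then so does $v^*$.

Paths are parametrized by arc length $s$, with $dz/ds=e^{i\theta(s)}$. Along a path,
\begin{equation}\label{diff}
\frac d{ds}(v'\bar v)=e^{-i\theta}|v'|^2+e^{i\theta}(F+\lambda)|v|^2.
\end{equation}
If the path runs from $z_0$ to infinity and $v'\bar v\to0$ on it, then for real $\gamma$,
\begin{equation}\label{green}
\Im\big(e^{i\gamma}v'(z_0)\overline{v(z_0)}\big)
=\int_0^\infty\Big\{\sin(\theta-\gamma)|v'|^2-\Im\big[e^{i(\theta+\gamma)}(F+\lambda)\big]|v|^2\Big\}\,ds.
\end{equation}
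This is Hille's Green transform \cite[Chapter 11]{Hille}. For rays, the argument of the next lemma is that of \cite{Shin1}.

\begin{lemma}\label{path}
Consider a $C^1$ path from $z_0$ to infinity on which $0<\theta\leq\frac\pi2$ and $\Im F\leq0$, but not both $\theta\equiv\frac\pi2$ and $\Im F\equiv0$. Assume that either $\theta$ is constant, or $\theta$ is nondecreasing and $\Re F$ is nonincreasing. Let $\Im\lambda\leq0$, and let $v\not\equiv0$ be a solution with $v'\bar v\to0$ on the path. Then
\[
v'(z_0)\overline{v(z_0)}\notin[0,\infty).
\]
\end{lemma}
\begin{proof}
Let $\beta$ be the value of $\theta$ at a zero of $\Re(F+\lambda)$. If this function is negative throughout, take $\beta=\theta(0)$, and if it is positive throughout, take $\beta=\theta(\infty)$. Then
\[
\Im\big[e^{i(\theta-\beta)}(F+\lambda)\big]=\sin(\theta-\beta)\Re(F+\lambda)+\cos(\theta-\beta)\Im(F+\lambda)\leq0,
\]
and $\sin(\theta+\beta)\geq0$. So \eqref{green} with $\gamma=-\beta$ gives $\Im\big(e^{-i\beta}v'(z_0)\overline{v(z_0)}\big)>0$. Since $0<\beta\leq\frac\pi2$, the claim follows.
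\end{proof}

We need the Hermite--Biehler theorem in the following form.

\begin{lemma}\label{HB}
Let $B$ be entire, of order less than one, and without zeros in $\Im\lambda\leq0$. Then $|B|\leq|B^*|$ in $\Im\lambda\geq0$. If $B$ is not constant, then the zeros of $B-B^*$ are real and simple.
\end{lemma}
\begin{proof}
Hadamard's theorem gives $B(\lambda)=B(0)\prod(1-\lambda/\lambda_j)$ with $\Im\lambda_j>0$. For $\Im\lambda>0$ we have $|\lambda-\lambda_j|<|\lambda-\bar\lambda_j|$, and the reverse holds for $\Im\lambda<0$. If the product is not empty, then $|B|\neq|B^*|$ off the real axis, while on the real axis $(\arg B)'=\sum\Im\lambda_j/|\lambda-\lambda_j|^2>0$.
\end{proof}

We now turn to the logarithmic potentials. For $g\in\R$, set
\[
P(z)=\kappa z^N(\log z+g),\qquad F=(-1)^{\ell+1}P,\qquad\zeta(z)=\int_{e^{-g}}^z\sqrt{P}\,dz.
\]
Roots of $P$ are taken holomorphic in $\C\setminus(-\infty,e^{-g}]$ and positive on $(e^{-g},\infty)$. Problem \eqref{one} corresponds to $\ell=1$, and problem \eqref{two} to $\ell=2$, $N=4$. Only these cases are considered. In both, decay is required along $\arg z=\pm\frac{(\ell+1)\pi}{N+2}$. The parameter $g$ will be used for rescaling. Since $F$ is continuous at $0$, every solution and its derivative have limits at $0$ that do not depend on the direction.

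Recall the Liouville--Green theorem \cite[Chapter 6, \S11]{Olver} for $v''=(f+\mu)v$. Suppose that $f\neq0$ on a path to infinity, that $\xi'=\sqrt f$, that $\Re\xi$ is nondecreasing on the path, and that
\[
\mathcal V(z)=\int_z^\infty\big|f^{-1/4}(f^{-1/4})''-\mu f^{-1/2}\big|\,|dz|<\infty.
\]
Then there is a solution
\begin{equation}\label{LG}
f^{-1/4}e^{-\xi}(1+\varepsilon),\qquad|\varepsilon|,\ |d\varepsilon/d\xi|\leq e^{\mathcal V}-1.
\end{equation}
It is obtained by iterating a Volterra equation. Hence it inherits continuous or holomorphic dependence on parameters when $\mathcal V$ converges uniformly.

\begin{proposition}\label{solutions}
Let $N>2$, and let $\vartheta=\frac{j\pi}{N+2}$, where $|j|\leq\ell+1$ and $j\equiv\ell+1\pmod 2$. Put $\xi=e^{-ij\pi/2}\zeta$. Equation \eqref{ode} has a solution $v_j(z,\lambda)$, entire in $\lambda$, with the following properties.
\begin{enumerate}
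\item[(i)] As $z\to\infty$ in $|\arg z-\vartheta|\leq\frac{3\pi}{2(N+2)}$, we have $v_j\sim P^{-1/4}e^{-\xi}$ and $v_j'\sim-\xi'v_j$.
\item[(ii)] On a ray with $|\arg z-\vartheta|<\frac\pi{N+2}$, the solutions that tend to zero are the multiples of $v_j$.
\item[(iii)] $v_j^*=v_{-j}$ and $W[v_j,v_{j+2}]=2e^{-ij\pi/2}$.
\item[(iv)] The functions $v_j(0,\cdot)$ and $v_j'(0,\cdot)$ have order at most $\frac12+\frac1N<1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\xi'^2=F$ and $\xi\sim\frac2{N+2}\sqrt{\kappa\log z}\,(ze^{-i\vartheta})^{(N+2)/2}$. Thus $|\arg\xi|\leq\frac{3\pi}4+o(1)$ in the sector of (i). Apply \eqref{LG} with $f=F$ and $\mu=\lambda$ on the preimages of the half-lines $\xi+[0,\infty)$. The iterates are holomorphic in $\xi$, so they define a single solution. Since $|F|\geq c|\xi|^{2N/(N+2)}$ for large $z$, we get
\[
\mathcal V(z)\leq C(1+|\lambda|)|z|^{1-N/2}.
\]
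This proves (i). On the rays in (ii), $v_j$ decays and the independent solution $v_j\int v_j^{-2}$ grows. Part (iii) follows from (i) and (ii), because consecutive sectors in (i) overlap.

For large $\lambda$, take $R=|\lambda|^{1/N}$. By \eqref{LG}, the Cauchy data of $v_j$ at $Re^{i\vartheta}$ are at most $\exp(C|\lambda|^{1/2+1/N})$. On the segment from there to $0$ we have $|F+\lambda|\leq M^2$, with $M=C\sqrt{|\lambda|\log|\lambda|}$. By Gronwall's inequality, $M|v_j|+|v_j'|$ grows on this segment by a factor of at most $e^{MR}$. This gives (iv).
\end{proof}

For $N>2$ we put
\[
y=v_{\ell+1},\qquad\Delta(\lambda)=W[y,y^*],\qquad A(\lambda)=y(0,\lambda)\,y'(0,\lambda).
\]
The eigenvalues are the zeros of $\Delta$.

\begin{lemma}\label{basic}
The function $A$ is not constant and has no zeros in $\Im\lambda\leq0$. The function $\Delta$ has infinitely many zeros, none of which lies in $(-\infty,0]$.
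\end{lemma}
\begin{proof}
On the ray $\arg z=\ell\pi/N\leq\pi/2$ the solution $y$ decays, and $\Im F=-\kappa|z|^N\ell\pi/N<0$. By Lemma \ref{path}, $A\neq0$ for $\Im\lambda\leq0$.

Next use \eqref{green} with $\gamma=0$ on the ray $z=re^{i\theta}$, where $\theta=\frac{\ell\pi}{N+1}\leq\frac{2\pi}5$. For real $\lambda$ it gives
\begin{equation}\label{positive}
\frac i2\Delta(\lambda)=\Im\big(y'(0)\overline{y(0)}\big)
=\int_0^\infty\Big\{\sin\theta\,\big(|y'|^2-\lambda|y|^2\big)+\kappa\theta r^N|y|^2\Big\}\,dr.
\end{equation}
This is positive for $\lambda\leq0$.

Now let $\lambda\to-\infty$, and put $f_0=e^{2i\theta}F$ and $f_1=e^{2i\theta}(F+\lambda)$ on the same ray. For $r\geq R$, with $R$ large and fixed, both have argument in $[\theta-\pi,2\theta-\pi]$, and $|f_1|\geq|f_0|$. Therefore
\[
\sqrt{f_1}-\sqrt{f_0}=\frac{e^{2i\theta}\lambda}{\sqrt{f_1}+\sqrt{f_0}}
\]
has argument in $[\theta-\frac\pi2,\frac{3\theta}2-\frac\pi2]\subset(-\frac\pi2,\frac\pi2)$. Apply \eqref{LG} with $f=F+\lambda$ and $\mu=0$. Here $\mathcal V$ is small, uniformly in $\lambda<0$. Matching with Proposition \ref{solutions}(i) at infinity gives
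\[
|y(re^{i\theta})|\geq\tfrac12|f_1|^{-1/4}|e^{-\xi}|\exp\int_r^\infty\Re\big(\sqrt{f_1}-\sqrt{f_0}\big)\,dr.
\]
For $R\leq r\leq R+1$ this is at least $e^{c\sqrt{|\lambda|}}$. By \eqref{positive}, $\Delta$ is not a polynomial. As its order is less than one, it has infinitely many zeros. Finally $|\Delta|\leq2|A|$ on the real axis, so $A$ is not constant.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}
For $N>2$, Lemma \ref{basic} leaves us to show that the zeros of $\Delta$ are real and simple.

\smallskip
\emph{Case I: problem \eqref{one}.}
Let $N>2$. Since $W[v_0,y]=W[v_0,y^*]=2$, we have $y=y^*+\frac12\Delta v_0$. Hence $A-A^*$ is $\Delta$ times an entire function, and Lemma \ref{HB} applies with $B=A$.

For $N=2$ we pass to the limit. If $2\leq N\leq\frac52$, the boundary conditions can be imposed on the imaginary axis. For $\lambda$ in a fixed disc about $0$, use \eqref{LG} on $[iR,i\infty)$ with $f=F+\lambda$, $\mu=0$ and $\xi(iR)=0$. This gives a decaying solution that is holomorphic in $\lambda$ and jointly continuous in $(N,\lambda)$. Identity \eqref{positive} holds for it also when $N=2$. So its Wronskian with the reflected solution has no zeros $\lambda\leq0$, and in particular is not identically zero. By Hurwitz's theorem the zeros for $N=2$ are real.

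\smallskip
\emph{Case II: problem \eqref{two}.}
The substitution $z\mapsto e^gz$ replaces $\kappa z^4\log z$ by $\kappa e^{6g}z^4(\log z+g)$ and multiplies $\lambda$ by $e^{2g}$. So we may assume that
\begin{equation}\label{normal}
\text{either}\quad g=0,\ \kappa\geq\tfrac{27}8,\qquad\text{or}\quad g>0,\ \kappa=\tfrac{27}8.
\end{equation}
Now $F=-P$ and $y=v_3$. Put $w=v_1$. In their respective sectors,
\begin{equation}\label{asym}
w\sim P^{-1/4}e^{i\zeta},\qquad y\sim P^{-1/4}e^{-i\zeta}.
\end{equation}
We have $W[y,w]=W[w^*,w]=W[w^*,y^*]=2i$. Write
\[
y=C(\lambda)y^*+D(\lambda)w^*.
\]
The coefficients are entire of order less than one, and $\Delta=2iD$. Insert $y^*=C^*y+D^*w$ and take the Wronskian with $w$. This gives
\begin{equation}\label{fusion}
CC^*+D=1.
\end{equation}
The main step of the proof is the following.

\begin{proposition}\label{key}
The function $C$ has no zeros in $\Im\lambda\geq0$.
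\end{proposition}

Granting this, $B=C^*A$ has no zeros in $\Im\lambda\leq0$. It is not constant, because $A$ has a zero. Also $A=C^2A^*+DG$ with $G$ entire, so \eqref{fusion} gives
\[
B-B^*=D\,(C^*G-CA^*).
\]
By Lemma \ref{HB}, the zeros of $D$ are real and simple, and Theorem \ref{main} follows.

We prove Proposition \ref{key} with two lemmas. The first restricts the position of a possible zero, and the second provides a curve adapted to this restriction. For $\frac{5\pi}{36}\leq\theta<\frac\pi3$, put
\[
\Lambda(\theta)=\kappa^{1/3}\min\big\{\tfrac34,\ (\sin3\theta)^{2/3}\big\}.
\]
We note first that $\Im(w'\bar w)\to1$ along the positive axis. By \eqref{diff},
\begin{equation}\label{outgoing}
\Im\big(w'(0)\overline{w(0)}\big)\geq1\qquad\text{for }\Im\lambda\leq0.
\end{equation}

\begin{lemma}\label{sector}
If $\Im\lambda\geq0$ and $C(\lambda)=0$, then $\Im(e^{2i\theta}\lambda)\geq\Lambda(\theta)$ for $\frac{5\pi}{36}\leq\theta<\frac\pi3$.
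\end{lemma}
\begin{proof}
For $a,b>0$ and rapidly decaying $h$ we have
\begin{equation}\label{quartic}
\int_0^\infty\big(a|h'|^2+br^4|h|^2\big)\,dr\geq a^{2/3}b^{1/3}\int_0^\infty|h|^2\,dr.
\end{equation}
To see this, scale to $a=b=1$, and put $X=\frac23r^2$ and $\rho=r\sqrt{1+X}$. Then
\[
\rho'=2(1+X)^{1/2}-(1+X)^{-1/2}\geq1+\tfrac32X-\tfrac58X^2,\qquad
\rho^2-r^4=\tfrac32X-\tfrac34X^2.
\]
Thus $\rho^2-\rho'\leq r^4-1$, and \eqref{quartic} follows from $\int|h'+\rho h|^2\geq0$.

By \eqref{fusion}, our hypothesis means that $y=w^*$. This solution decays both in $\frac\pi3<\arg z<\frac{2\pi}3$ and in $-\frac\pi3<\arg z<0$. Put $I_\gamma=\Im\big(e^{i\gamma}y'(0)\overline{y(0)}\big)$. On a ray $\arg z=\vartheta$ in either sector, with $5\vartheta+\gamma\in\{0,2\pi\}$, identity \eqref{green} reads
\begin{equation}\label{Igamma}
I_\gamma=\int_0^\infty\Big\{\sin(\vartheta-\gamma)|y'|^2+\big[\kappa\vartheta r^4-\Im(e^{i(\vartheta+\gamma)}\lambda)\big]|y|^2\Big\}\,dr.
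\end{equation}
Let $0\leq\gamma<\frac\pi3$ and $\theta=\frac{\pi+2\gamma}5$. Take $\vartheta=\frac{2\pi-\gamma}5>1$, so that $\vartheta+\gamma=2\theta$ and $\vartheta-\gamma=\pi-3\theta$. By \eqref{quartic},
\begin{equation}\label{implies}
I_\gamma\leq0\quad\text{implies}\quad\Im(e^{2i\theta}\lambda)\geq\kappa^{1/3}(\sin3\theta)^{2/3}.
\end{equation}
We have $I_0\leq-1$ by \eqref{outgoing}. So \eqref{implies} shows that $0\leq\arg\lambda<\frac{3\pi}5$. For $0<\gamma<\frac\pi3$, take $\vartheta=-\frac\gamma5$ in \eqref{Igamma}. All three terms are then nonpositive, so $I_\gamma\leq0$. This proves the lemma for $\frac\pi5\leq\theta<\frac\pi3$.

For $\frac{5\pi}{36}\leq\theta\leq\frac\pi5$, write $e^{2i\theta}$ as a nonnegative combination of $1$ and $e^{2\pi i/5}$. Since $\Im\lambda\geq0$, we obtain
\[
\Im(e^{2i\theta}\lambda)\geq\frac{\sin2\theta}{\sin\frac{2\pi}5}\Im(e^{2\pi i/5}\lambda)\geq\kappa^{1/3}\sin2\theta\geq\tfrac34\kappa^{1/3}.\qedhere
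\]
\end{proof}

\begin{lemma}\label{curve}
Assume \eqref{normal}. There is a $C^1$ curve from $0$ to infinity, smooth except at one point $z_1$, whose tangent angle $\theta$ and curvature $k=d\theta/ds$ satisfy the following.
\begin{enumerate}
\item[(a)] $\frac{5\pi}{36}\leq\theta<\frac\pi3$, and the jump of $k$ at $z_1$ is downward.
\item[(b)] $\Im(e^{2i\theta}P)+\frac12\frac{dk}{ds}\leq\Lambda(\theta)$ away from $z_1$.
\item[(c)] Beyond $z_1$ we have $e^{i\theta}\sqrt P<0$, and $\Im\zeta$ equals a constant $\eta<0$. At infinity, $\arg z\to\frac\pi3$ and $k\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $\Im\lambda\geq0$ and $C(\lambda)=0$. Let $v=y(0)w-w(0)y$. On the curve of Lemma \ref{curve}, consider the flux
\[
J=\Im(e^{i\theta}v'\bar v)-\tfrac12k|v|^2.
\]
Since $\frac d{ds}|v|^2=2\Re(e^{i\theta}v'\bar v)$, formula \eqref{diff} gives
\[
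\frac{dJ}{ds}=\Big(\Im(e^{2i\theta}\lambda)-\Im(e^{2i\theta}P)-\frac12\frac{dk}{ds}\Big)|v|^2.
\]
This is nonnegative by Lemmas \ref{sector} and \ref{curve}(b). The jump of $J$ at $z_1$ is nonnegative, and $J=0$ at the origin. By Proposition \ref{solutions}(i), \eqref{asym} and Lemma \ref{curve}(c),
\[
0\leq\lim_{s\to\infty}J=|w(0)|^2e^{2\eta}-|y(0)|^2e^{-2\eta}.
\]
On the other hand, \eqref{outgoing} and Lemma \ref{HB} show that $w^*(0)\neq0$ and $|w(0)|\leq|w^*(0)|$. As $y=w^*$, we get $0<|y(0)|\leq e^{2\eta}|y(0)|$. This contradicts $\eta<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{curve}]
The curve will be a circular arc from $0$ to a point $z_1$ of the unit circle, followed by a level curve of $\Im\zeta$. We use the notation
\[
z=re^{i\psi},\qquad t=\log z+g,\qquad\alpha=\arg t,\qquad\phi=\theta-\psi,
\]
so that $\psi=\Im t=|t|\sin\alpha$. The condition $e^{i\theta}\sqrt P<0$ holds if
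\begin{equation}\label{field}
\phi=\pi-3\psi-\tfrac12\alpha,\qquad\text{and then}\qquad\pi-3\theta=\tfrac12\alpha-2\phi.
\end{equation}
When $\phi$ is given by \eqref{field}, put
\[
a=\frac{\cos(\alpha-\phi)}{|t|},\qquad b=\frac{\sin(\alpha-\phi)}{|t|},\qquad q=\frac{\sin\phi}b.
\]
We shall use the elementary inequality $\sin^2u\leq\frac34u$ for $u\geq0$. A subscript $1$ denotes a value at $z_1$.

\smallskip
\emph{Step 1: the point $z_1$.} We choose $z_1=e^{i\psi_1}$ so that
\begin{equation}\label{start}
\tfrac{2\pi}9\leq\psi_1<\tfrac\pi3,\quad0<\phi_1\leq\tfrac\pi{12},\quad\phi_1<\tfrac29\alpha_1,\quad\tfrac16\leq q_1\leq\tfrac3{16},\quad\Im\zeta(z_1)<0.
\end{equation}
The function $\zeta$ is a positive multiple of $Z(t)=\int_0^t\sqrt u\,e^{3u}\,du$. For $\frac{2\pi}9\leq\psi\leq\frac\pi3$,
\begin{equation}\label{negative}
\Im Z(i\psi)=-\int_0^\psi\sqrt u\,\sin3\big(u-\tfrac\pi{12}\big)\,du<0.
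\end{equation}
Indeed, the sine is odd about $\frac\pi{12}$ and positive on $(\frac\pi{12},\frac\pi3]$, while $\sqrt u$ increases.

If $g=0$, take $\psi_1=\frac{2\pi}9$. Then $\alpha_1=\frac\pi2$, $\phi_1=\frac\pi{12}$ and $q_1=\frac{2\pi}9(2-\sqrt3)=0.1870\ldots$, so \eqref{start} holds.

For $g>0$, consider on the half-strip $\Re t\geq0$, $\frac{2\pi}9\leq\psi\leq\frac\pi3$, the function
\[
\widetilde Z(t)=\frac{\sqrt t\,e^{3t}}{3+\frac1{2t}}.
\]
Its argument is $3\psi+\frac12\alpha+\chi$, where $\chi=\arg t-\arg(t+\frac16)$ satisfies
\begin{equation}\label{chi}
0<\chi\leq\tan\chi\leq\frac{\sin^2\alpha}{6\psi}\leq\frac3{4\pi}\sin^2\alpha<\frac\pi{12}.
\end{equation}
Thus $\arg\widetilde Z<\pi$ on the lower edge and $\arg\widetilde Z>\pi$ on the upper edge. Also
\[
\Re\frac{\widetilde Z'}{\widetilde Z}=\Re\Big(3+\frac3{2t}-\frac1{t+1/6}\Big)\geq3-\frac1{2\psi}>0.
\]
Hence the set $\arg\widetilde Z=\pi$ is a graph over $\Re t\geq0$, and on it the negative number $\widetilde Z$ decreases as $\Re t$ increases. We have
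\[
\frac{dZ}{d\widetilde Z}=\Big(1+\frac2{(6t+1)^2}\Big)^{-1},
\]
which has positive imaginary part. So $\Im Z$ decreases along the graph, and it is negative there by \eqref{negative}. Let $t_1$ be the point of the graph with $\Re t_1=g$. Then $\phi_1=\chi$ by \eqref{field}. This says that $e^{i\phi_1}(3+\frac1{2t_1})$ is real, that is, $q_1=\frac16$. By \eqref{chi}, $\phi_1\leq\frac9{16\pi}\alpha_1<\frac29\alpha_1$. So \eqref{start} holds again.

\smallskip
\emph{Step 2: the unbounded part.} From $z_1$ we follow the direction field \eqref{field}. Let a dot denote $r\,d/ds$. Then $\dot t=e^{i\phi}$, and differentiation gives
\begin{gather}
\dot\alpha=-b,\qquad\dot\phi=b\big(\tfrac12-3q\big),\qquad\dot b=-ab\big(\tfrac52-3q\big),\qquad rk=b\big(\tfrac12-2q\big),\label{system}\\
\dot q=\big(\tfrac12-3q\big)\cos\phi+aq\big(\tfrac52-3q\big),\label{qdot}\\
r^2\frac{dk}{ds}=\Big(8-\frac3{2q}\Big)\sin\phi\cos\phi-ab\Big(\frac54-\frac32q\Big).\label{kdot}
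\end{gather}
We claim that the inequalities
\begin{equation}\label{region}
0<\phi<\tfrac29\alpha,\qquad q<\tfrac13
\end{equation}
hold on the whole curve. As long as they hold, $\Re t$ and $\psi$ increase, $\alpha\leq\frac\pi2$, and $a,b>0$. By \eqref{qdot}, $\dot q>0$ when $q=\frac16$, so $q\geq\frac16$. Hence $-3\phi\leq\dot\phi\leq0$. Thus $\phi\leq\frac\pi{12}$, and $\phi$ cannot reach $0$.

Next,
\[
a=\frac{\sin\alpha\cos(\alpha-\phi)}\psi\leq\frac{1+\sin\phi}{2\psi}<0.91<\cos\phi,
\]
and $q(\frac52-3q)\leq\frac12$. Since $\cos\phi=\dot r/r$, equation \eqref{qdot} yields $r\,dq/dr\leq1-3q$. With $q_1\leq\frac3{16}$ this gives
\begin{equation}\label{qbound}
q\leq\tfrac13-\tfrac7{48}r^{-3},
\end{equation}
so $q$ cannot reach $\frac13$.

Finally, suppose that $\phi$ reaches $\frac29\alpha$. At that point $\psi=\frac13(\pi-\frac{13}4\phi)>0.76$ and $\sin\phi>0.98\,\phi$, while
\[
b=\frac{\sin\frac92\phi\,\sin\frac72\phi}\psi\leq\frac{\sin^24\phi}\psi\leq\frac{3\phi}\psi.
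\]
Hence $q>0.248>\frac{13}{54}$. But then $\dot\phi-\frac29\dot\alpha=b(\frac{13}{18}-3q)<0$, which is impossible at a first point of equality. The claim is proved.

It follows that $\Re t\to\infty$ and $\psi<\frac\pi3$. Thus $\alpha$, $\phi$ and $k$ tend to $0$, and $\psi\to\frac\pi3$. Together with \eqref{start}, this proves (c). By \eqref{field} and \eqref{region},
\[
\tfrac14\phi\leq\pi-3\theta\leq\tfrac\pi4.
\]
So $\theta$ lies in the range required in (a). Since $\kappa^{1/3}\geq\frac32$ and $\phi\leq\frac\pi{12}$, we also get
\[
\Lambda(\theta)\geq\tfrac32\big(\sin\tfrac\phi4\big)^{2/3}\geq\tfrac9{10}\phi.
\]
Put $X=r^{-3}$, and note that $X^{2/3}\leq\frac13(1+2X)$. From \eqref{kdot} and \eqref{qbound},
\[
\frac12\frac{dk}{ds}\leq\frac{28(1-X)X^{2/3}}{16-7X}\,\phi\leq\frac{28(1-X)(1+2X)}{3(16-7X)}\,\phi\leq\frac45\phi.
\]
The last inequality is equivalent to $70X^2-56X+13\geq0$, which holds because the discriminant is negative. As $\Im(e^{2i\theta}P)=0$ here, (b) holds beyond $z_1$.

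\smallskip
\emph{Step 3: the circular arc.} We join $0$ to $z_1$ by the arc
\[
r=\frac{\sin(\phi_1-d)}{\sin\phi_1},\qquad\psi=\psi_1-d,\qquad\phi_1\geq d\geq0.
\]
Its tangent angle is $\theta=\theta_1-2d\geq\psi_1-\phi_1\geq\frac{5\pi}{36}$, and its curvature is the constant $2\sin\phi_1$. Just beyond $z_1$ the curvature is at most $\sin\phi_1$, by \eqref{system} and $q_1\geq\frac16$. This proves (a). For (b), put $L=\log(1/r)$. On the arc,
\begin{equation}\label{arc}
t=t_1-L-id,\qquad r\geq1-d/\phi_1,\qquad e^{2i\theta}P=\kappa r^4e^{-8id}\,T,\quad\text{where }T=e^{-i\alpha_1}t.
\end{equation}

First let $g=0$. We show that $\Im(e^{2i\theta}P)\leq0$. Put $\sigma=d/\phi_1$, so that $8d=\frac{2\pi}3\sigma$ and $\psi=\frac{2\pi}9(1-\frac38\sigma)$. Since $\arg T=\arctan(L/\psi)$, we need $\arctan(L/\psi)\leq8d$. This is clear if $\sigma\geq\frac34$. For $0<\sigma<\frac34$ we use
\[
L\leq\log\frac1{1-\sigma}\leq\frac\sigma{\sqrt{1-\sigma}}\leq\frac\sigma{1-\frac23\sigma}
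\qquad\text{and}\qquad u\cot u\leq1-\frac{u^2}3.
\]
These reduce the required inequality $L\cot8d\leq\psi$ to
\[
\frac{27}{4\pi^2}\leq1-\frac{25}{24}\sigma+\frac54\sigma^2.
\]
The left side is less than $0.69$, and the right side exceeds $0.78$.

Now let $g>0$ and $\kappa=\frac{27}8$. Since $d\leq L\tan\phi_1$ and $\phi_1<\alpha_1$, we have
\[
0\leq\Im T=L\sin\alpha_1-d\cos\alpha_1\leq L\sin\alpha_1.
\]
Also $|t_1|-d\geq\frac{5\pi}{36}$, so $-\Re T\leq L\cos\alpha_1-\frac{5\pi}{36}$. By \eqref{chi}, $0\leq\sin8d\leq\frac6\pi\sin^2\alpha_1$. Therefore
\[
\Im(e^{-8id}T)\leq2L\sin\alpha_1,
\]
and the factor $2$ can be dropped when $r\geq\frac23$, because $\log\frac32<\frac{5\pi}{36}$.

Put $m=\min\{1-r,\frac13\}$. For $r\geq\frac23$ we have $r^4L\leq m(1-m)^3\leq\frac49m^{2/3}$. For $r<\frac23$ we have $2r^4L\leq\frac1{2e}\leq\frac49m^{2/3}$. In both cases \eqref{arc} gives
\begin{equation}\label{defect}
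\Im(e^{2i\theta}P)\leq\tfrac32m^{2/3}\sin\alpha_1.
\end{equation}
On the other hand, $d\geq m\phi_1$ and $\phi_1\leq\frac14\alpha_1$, so
\[
\tfrac{7\pi}{12}\geq\pi-3\theta=\tfrac12\alpha_1-2\phi_1+6d\geq\tfrac12\alpha_1-2\phi_1(1-3m)\geq m\alpha_1.
\]
Hence $\sin3\theta\geq m\sin\alpha_1$. Since also $m^{2/3}<\frac34$, the right side of \eqref{defect} is at most $\Lambda(\theta)$. This proves (b).
\end{proof}

\section{Extensions to other non-polynomial potentials}\label{extensions}
In Section \ref{mainproof} we compared the decaying solution at the origin with its behavior in a neighboring Stokes sector. A potential defined only in a strip need not have such a sector. We replace the sector by a second point on the axis of symmetry.

\begin{lemma}\label{recessive}
Let $V$ satisfy the hypotheses of Theorem \ref{strip}, except possibly \eqref{edges}. For $\lambda$ in any disc about $0$, there is a nontrivial solution $u$, holomorphic in $\lambda$, such that $u$ and $u'\bar u$ tend to zero as $\Re x\to+\infty$, uniformly in the strip. On each horizontal line it is the only solution decaying to the right, up to a factor. Large negative numbers are not eigenvalues.
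\end{lemma}
\begin{proof}
Put $Q=V-\lambda$. For a solution $u$, the function $\omega=-u'/(u\sqrt Q)$ satisfies
\[
\omega'=\sqrt Q\,(\omega^2-1)-\frac{Q'}{2Q}\,\omega.
\]
By \eqref{growth}, there is $c>0$ such that $\Re(e^{i\beta}\sqrt Q)\geq c|Q|^{1/2}$ for $|\beta|\leq\delta/8$ and large $\Re x$. Also $Q'/Q=o(|Q|^{1/2})$. Fix $\rho>0$ small compared with $c$. For $\Re x\geq R$, with $R$ large, the disc $|\omega-1|\leq\rho$ is then invariant when $x$ moves to the left along a segment of inclination at most $\delta/8$. Similarly, the disc $|\omega+1|\leq\rho$ is invariant when $x$ moves to the right.

Let $h$ be the midpoint of $[h_1,h_2]$. Take the solution with $\omega(n+ih)=1$ and $u(R+ih)=1$, and let $n\to\infty$. By Montel's theorem, a subsequence converges to a solution that is holomorphic in $\lambda$ and has $|\omega-1|\leq\rho$ for all $\Re x\geq R$. For this solution, $|Q|^{1/2}|u|^2$ decays exponentially on horizontal lines, at a uniform rate. The second invariant disc provides a growing solution, which proves uniqueness.

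If $\lambda$ is large and negative, the first disc is invariant on the whole half-line $ih+[0,\infty)$. So $\Re(u'/u)<0$ at $ih$. The solution $\overline{u(-\bar x)}$, which decays to the left, has logarithmic derivative $-\overline{u'/u}$ there. Hence the two solutions are independent.
\end{proof}

We return to the variable $z=ix$, in which the strip is vertical, and write $y(z,\lambda)=u(-iz,\lambda)$ and $\Delta=W[y,y^*]$. Ratios of values of $y$ and $y'$ do not depend on the normalization, so they are defined for all $\lambda\in\C$ as meromorphic functions.

\begin{proposition}\label{twopoint}
Let $z_1<z_2$ be real. Let $F$ in \eqref{ode} be continuous for $z_1\leq\Re z\leq z_2$ and holomorphic inside, and let $y$ be given by Lemma \ref{recessive} on some substrip. Suppose that
\begin{align}
y'(z_1)\overline{y(z_1)}&\notin[0,\infty)&&\text{for }\Im\lambda\leq0,\label{left}\\
y'(z_2)\overline{y(z_2)}&\notin(-\infty,0]&&\text{for }\Im\lambda\geq0.\label{right}
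\end{align}
Then the zeros of $\Delta$ are real and simple.
\end{proposition}
\begin{proof}
The function
\[
\Theta(\lambda)=\frac{y(z_2)}{y(z_1)}\cdot\frac{y^*(z_1)}{y^*(z_2)}
\]
is holomorphic near the closed lower half-plane, and $|\Theta|=1$ on $\R$. Let $S_0$ and $S_1$ be the values at $z_2$ of the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $z_1$. They are entire and $O(e^{c\sqrt{|\lambda|}})$. The first factor of $\Theta$ equals $S_0+MS_1$, where $M=y'(z_1)/y(z_1)$.

By \eqref{left}, $\sqrt{-M}$ has positive real part in the lower half-plane. The Schwarz lemma then gives $M=O\big((1+|\lambda|^2)^2|\Im\lambda|^{-2}\big)$. The second factor is estimated in the same way, using \eqref{right}. Consequently
\[
\frac1R\int_0^\pi\log^+|\Theta(Re^{-i\beta})|\sin\beta\,d\beta\to0\qquad\text{as }R\to\infty.
\]
A holomorphic function with this property that is bounded by $1$ on $\R$ is bounded by $1$ in the half-plane. This is the Phragm\'en--Lindel\"of principle in the form \cite[Theorem 1]{dB}. Moreover,
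\begin{equation}\label{factor}
1-\Theta=\frac{\Delta\,S_1}{y(z_1)\,y^*(z_2)},
\end{equation}
because the solution $y(z_1)y^*-y^*(z_1)y$ has Cauchy data $(0,\Delta)$ at $z_1$.

By Lemma \ref{recessive}, $\Delta\not\equiv0$. The function $S_1$ belongs to a regular self-adjoint Dirichlet problem, so it has real zeros and is not identically zero. Hence $\Theta$ is not constant, and $|\Theta|<1$ for $\Im\lambda<0$. It follows that $\Theta'\neq0$ on $\R$. By \eqref{factor}, $\Delta$ has no zeros in the open lower half-plane, and its real zeros are simple. Since $\Delta^*=-\Delta$, it has no zeros in the upper half-plane either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strip}]
If $V$ is real on one edge, the problem on that edge is a self-adjoint Sturm--Liouville problem, and the result is classical. Otherwise put $z_1=-h_2$ and $z_2=-h_1$. By \eqref{edges}, $\Im F\leq0$ on the vertical half-line above $z_1$, so Lemma \ref{path} gives \eqref{left}. Above $z_2$ we have $\Im F\geq0$. There \eqref{green}, with $\theta=\frac\pi2$ and $\gamma=-\frac\pi2$, gives
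\begin{equation}\label{vertical}
\Re\big(y'(z_2)\overline{y(z_2)}\big)=\int_0^\infty\Im(F+\lambda)\,|y|^2\,ds>0\qquad\text{for }\Im\lambda\geq0.
\end{equation}
Thus \eqref{right} holds, and Proposition \ref{twopoint} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sinh}]
Here $F(z)=(\sin z)^\nu$. Take $z_1=0$ and $z_2=\frac\pi2-\frac\pi\nu$. For $z=X+iY$ with $0<X\leq z_2$,
\[
\arg F=\nu\arctan(\cot X\tanh Y).
\]
As $Y\to\infty$ this tends to $\pi+\nu(z_2-X)$. So $V=-F$ satisfies \eqref{growth} on a thin substrip adjacent to $X=z_2$. On the half-line $X=z_2$, $Y>0$, we have $0<\arg F<\pi$, and \eqref{vertical} gives \eqref{right}.

For \eqref{left} we use the curve
\[
Y=\operatorname{artanh}\big(\tan\tfrac\pi\nu\,\tan X\big),\qquad0\leq X<z_2.
\]
It starts at $0$ and is asymptotic to the line $X=z_2$, so $y'\bar y\to0$ on it. It is increasing and convex, so its tangent angle increases from $\frac\pi\nu$ to $\frac\pi2$. On this curve $\arg F=\pi$, and therefore $F=-(\sin^2X+\sinh^2Y)^{\nu/2}$ is real and decreasing. Lemma \ref{path} gives \eqref{left}, and Proposition \ref{twopoint} completes the proof.
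\end{proof}

\begin{remarks}
1. Consider $-\hbar^2u''+(x^2+i\epsilon\sin x)u=\lambda u$ with $\epsilon\in\R$. The imaginary part of the potential at $s\pm ih$ is $\pm2hs+\epsilon\cosh h\sin s$. So \eqref{edges} holds if $|\epsilon|\leq2h/\cosh h$. Taking $h=1.2$, we find that the spectrum is real for $|\epsilon|\leq1.32$ and every $\hbar>0$. The criterion of \cite{CGS} gives $|\epsilon|<\hbar$.

2. The paper \cite{FGRZ} also considers $-(i\sinh x)^\nu(\cosh x)^\mu$. Theorem \ref{strip}, applied on $-\frac\pi4\leq\Im x\leq0$, covers the range $2<\nu<4$, $\nu-4\leq\mu<\nu$. Indeed, on the two edges $\arg F$ equals $\frac{\nu\pi}2$ and $(\nu-\mu)\arctan\tanh Y$.
\end{remarks}

\section{Conclusions}\label{conclusions}
We have shown that the potentials $x^4\log(ix)$ and $-(ix)^N\log(ix)$, $N\geq2$, have positive spectrum at every coupling. This proves the predictions of unbroken $\PT$ symmetry made in \cite{BHMS}. We have also obtained a reality criterion for potentials holomorphic in a strip, and proved reality for the family $-(i\sinh x)^\nu$ that issues from $\nu=2$.

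Several questions remain. We have not treated the third Hamiltonian of \cite{BHMS}, with potential $-x^4\log x^2$, for which computations indicate exactly four real eigenvalues. The curve in Lemma \ref{curve} is tailored to the quartic case, and we do not know whether $x^{2K}\log(ix)$ has real spectrum for every $K$. The families of \cite{FGRZ} that issue from $\nu=6,10,\dots$ present a similar difficulty. In both cases one would need to control Wronskians of solutions that decay in distant sectors, without the help of a rotational symmetry.

\begin{thebibliography}{99}

\bibitem{BB} C. M. Bender and S. Boettcher, Real spectra in non-Hermitian Hamiltonians having $\PT$ symmetry, \emph{Phys. Rev. Lett.} 80 (1998), 5243--5246.

\bibitem{BHMS} C. M. Bender, D. W. Hook, N. E. Mavromatos and S. Sarkar, $\PT$-symmetric interpretation of unstable effective potentials, \emph{J. Phys. A} 49 (2016), 45LT01; arXiv:1506.01970.

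\bibitem{BM} N. Boussekkine and N. Mecherout, $\PT$-symmetry and Schr\"odinger operators. The simple well case, \emph{Math. Nachr.} 289 (2016), 13--27.

\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{CCG} E. Caliceti, F. Cannata and S. Graffi, Perturbation theory of $\PT$ symmetric Hamiltonians, \emph{J. Phys. A} 39 (2006), 10019--10027.

\bibitem{CGS} E. Caliceti, S. Graffi and J. Sj\"ostrand, Spectra of $\PT$-symmetric operators and perturbation theory, \emph{J. Phys. A} 38 (2005), 185--193.

\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, Spectral equivalences, Bethe ansatz equations, and reality properties in $\PT$-symmetric quantum mechanics, \emph{J. Phys. A} 34 (2001), 5679--5704.

\bibitem{Er} A. Eremenko, Entire functions, $\PT$-symmetry and Voros's quantization scheme, arXiv:1510.02504.

\bibitem{FGRZ} F. M. Fern\'andez, R. Guardiola, J. Ros and M. Znojil, A family of complex potentials with real spectrum, \emph{J. Phys. A} 32 (1999), 3105--3116.

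\bibitem{Hille} E. Hille, \emph{Ordinary Differential Equations in the Complex Domain}, Wiley, 1976.

\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{Ramond} T. Ramond, Odd $\PT$-symmetric oscillators: counting and reality of the spectrum through cross-ratios, arXiv:2612.06010.

\bibitem{Shin1} K. C. Shin, On the reality of the eigenvalues for a class of $\PT$-symmetric oscillators, \emph{Comm. Math. Phys.} 229 (2002), 543--564.

\bibitem{Shin2} K. C. Shin, The potential $(iz)^m$ generates real eigenvalues only, under symmetric rapid decay boundary conditions, \emph{J. Math. Phys.} 46 (2005), 082110.

\bibitem{Trinh} D. T. Trinh, On the simpleness of zeros of Stokes multipliers, \emph{J. Differential Equations} 223 (2006), 351--366.

\end{thebibliography}
\end{document}
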